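# Doubly reflected BSDEs with jumps and separated barriers: a short proof without penalization or optimal stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamadène and Wang proved that a BSDE with Brownian and Poisson noise, a Lipschitz generator and two completely separated càdlàg barriers has a unique solution. We give a short proof of the full theorem from textbook martingale theory. Up to suitable stopping times, the equation is solved by one linear minimization and one contraction. The possible terminal values at these times form sets whose diameters tend to zero, and this yields the global solution.

## 1. The theorem

Fix $T>0$. Let $B$ be a $d$-dimensional Brownian motion. Let $\mu$ be an independent Poisson random measure on $[0,T]\times E$, where $E=\mathbb R^\ell\setminus\{0\}$, with $\sigma$-finite intensity $dt\,\lambda(de)$ and compensated measure $\tilde\mu$. The filtration $(\mathcal F_t)$ is the usual augmentation of the one they generate. Stopping times take values in $[0,T]$. We write $\mathcal S^2$ for the adapted càdlàg processes $Y$ with $\sup_t|Y_t|\in L^2$.

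For $w=(z,v)\in\mathbb R^d\times L^2(\lambda)$, put $|w|^2=|z|^2+\int v^2d\lambda$. An *integrand* is a pair $W=(Z,V)$ with $Z$ progressive, $V$ predictable and $\int_0^T|W_s|^2ds<\infty$ a.s. It defines the local martingale
$$M^W_t=\int_0^tZ_s\,dB_s+\int_0^t\!\!\int_EV_s(e)\,\tilde\mu(ds,de).$$

The data are:

- barriers $L,U\in\mathcal S^2$ with $L\le U$;
- an $\mathcal F_T$-measurable $\xi$ with $L_T\le\xi\le U_T$;
- a generator $f(t,\omega,y,w)$, progressive in $(t,\omega)$, such that $\mathbb E\int_0^T f(t,0,0)^2dt<\infty$ and, for some constant $C>0$,
$$|f(t,y,w)-f(t,y',w')|^2\le C\big(|y-y'|^2+|w-w'|^2\big).$$

**Theorem 1** ([HW, Theorem 4.2]). *Assume that, almost surely,*
$$L_t<U_t\quad(0\le t\le T),\qquad L_{t-}<U_{t-}\quad(0<t\le T).\tag{H}$$
*Then there is a unique $(Y,W,K^+,K^-)$, with $Y\in\mathcal S^2$, $W$ an integrand, and $K^\pm$ finite, predictable, càdlàg, nondecreasing and null at $0$, such that $Y_T=\xi$ and, for all $t\le T$,*
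$$Y_t=Y_0-\int_0^tf(s,Y_s,W_s)\,ds-K^+_t+K^-_t+M^W_t,\tag{1}$$
$$L_t\le Y_t\le U_t,\tag{2}$$
$$\int_0^t(Y_{s-}-L_{s-})\,dK^+_s=\int_0^t(U_{s-}-Y_{s-})\,dK^-_s=0.\tag{3}$$

In [HW], the Skorokhod condition (3) is written separately for the continuous parts and the jumps of $K^\pm$. Section 5 proves the equivalence and explains how the jump formulas printed there must be read.

## 2. Earlier proofs, and what is new

Mokobodzki's condition asks for a difference of nonnegative $\mathcal S^2$ supermartingales between the barriers. Under it, Cvitanić and Karatzas [CK] solved the Brownian equation using Bismut's coupled Snell envelopes [Bi]. See [HO, DQS] for jumps and càdlàg barriers. Condition (H) does not imply Mokobodzki's condition, so $W$ and $K^\pm$ are in general only locally square integrable. This is the main difficulty.

Hamadène and Hassani [HH1, HH2] introduced the method used in [HW]. It runs two penalization schemes of one-barrier equations, identifies their limits, extracts local solutions and pastes them together. A fixed point argument then handles dependence on $y$. For dependence on $(z,v)$, [HW] refers to a further argument in [HH2].

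The simplest earlier approach I know is Topolewski's [To]. He places a step process between the barriers and applies an existence theorem under Mokobodzki's condition on intervals $[0,\gamma_n]$. He obtains compatible terminal values at the times $\gamma_n$ from the monotone limit of a global penalization scheme. His generator depends only on $(t,y)$, as does Klimsiak's [Kl]. Klimsiak and Rzymowski [KR] allow dependence on $z$ in a Brownian filtration. They too construct a global approximation and identify its limit locally.

These three papers are more general in other respects, such as allowing $L^1$ data, but they do not cover dependence on $v$. For such generators the comparison theorem, which makes penalization monotone, can fail [BBP].

The contribution of this paper is the proof, which makes two simplifications.

1. **No global approximation scheme is needed** (§4.5). We start from arbitrary admissible terminal values at the times $\gamma_n$. The uniqueness estimate alone turns them into compatible ones. This step takes limits only of random variables in $L^2$, never of integrands or reflecting processes. It treats $y$, $z$ and $v$ together.
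2. **The reflection comes from one linear minimization** (§4.3). Condition (3) is its optimality condition. This replaces both the theory of Snell envelopes and their coupled iteration.

Thus the proof uses no penalization, comparison theorem or optimal stopping theorem. It also quotes no existence result for BSDEs, reflected or not.

Several ingredients are borrowed, and all of them are proved below. Lemma 2 is the usual weighted estimate (cf. [EPQ]). Lemma 3 is essentially [To, Lemma 3.1]. In Lemma 4, the use of a minimal pair of supermartingales goes back to [Bi], and the perturbation adapts a device of Maingueneau [Ma]. The vanishing of boundary terms along a stationary sequence of stopping times is already used in the estimates of [HW].

## 3. Tools

Besides Itô's formula, optional sampling and Banach's fixed point theorem, we use the following standard facts. See [DM, Ch. VI–VII] for (F1) and (F2), and [JS, Ch. I–III] for (F3) and (F4).

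- **(F1) Regularization.** If $a$ is a supermartingale, its right limits along the rationals, together with the value $a_T$ at $T$, form a càdlàg supermartingale.
- **(F2) Doob–Meyer.** A supermartingale $a\in\mathcal S^2$ can be written $a=a_0+N-A$. Here $N$ is a square-integrable martingale, $A$ is predictable, càdlàg and nondecreasing, and $N_0=A_0=0$. A predictable local martingale of finite variation is constant.
- **(F3) Representation.** Every square-integrable martingale null at $0$ equals $M^W$ for some $W$ with $\mathbb E\int_0^T|W_s|^2ds<\infty$. For every integrand, $[M^W]-\int_0^\cdot|W_s|^2ds$ is a local martingale.
- **(F4) Jumps.** Let $J$ be the random set of times at which $\mu$ has an atom. Almost surely, $M^W$ jumps only on $J$. A predictable càdlàg process almost surely has no jump on $J$, and a predictable time almost surely avoids $J$.

Let $\mathcal D$ be the vector space of differences of two nonnegative supermartingales in $\mathcal S^2$. It contains every adapted càdlàg process whose initial value and total variation are in $L^2$. Indeed, such a process is a difference of nonnegative nondecreasing processes $p\in\mathcal S^2$, and $p=m-(m-p)$ with $m_t=\mathbb E[p_T\mid\mathcal F_t]$.

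Throughout, put
$$D=\sup_{t\le T}(U_t-L_t)\in L^2,\qquad\beta=2C+1,\qquad\kappa=e^{\beta T/2}.$$

## 4. Proof of Theorem 1

Let $\tau$ be a stopping time, and let $g$ be progressive with $\int_0^\tau g_s^2ds<\infty$ a.s. A *$g$-system on $[0,\tau]$* is a quadruple $(Y,W,K^+,K^-)$ of the kind in Theorem 1 that satisfies (1)–(3) for $t\le\tau$, with $g_s$ in place of $f(s,Y_s,W_s)$. It is a *solution on $[0,\tau]$* if $g=f(\cdot,Y,W)$ a.e. on that interval. These definitions impose no terminal value. Write
$$\|g\|_{\beta}^2=\mathbb E\int_0^\tau e^{\beta s}g_s^2\,ds.$$

### 4.1. One estimate, and uniqueness

**Lemma 2.** *Let $(Y,W,K^\pm)$ be a $g$-system and $(Y',W',K'^\pm)$ a $g'$-system on $[0,\tau]$.*

*(a) If both are solutions, then for every stopping time $\sigma\le\tau$,*
$$\|Y_\sigma-Y'_\sigma\|_{L^2}\le\kappa\,\|Y_\tau-Y'_\tau\|_{L^2}.$$

*(b) If $Y_\tau=Y'_\tau$ and $\|g-g'\|_\beta<\infty$, then*
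$$\|f(\cdot,Y,W)-f(\cdot,Y',W')\|_\beta^2\le\tfrac12\|g-g'\|_\beta^2.$$

*Proof.* Put $y=Y-Y'$, $w=W-W'$, $\delta=g-g'$, and
$$k=(K^+-K^-)-(K'^+-K'^-),\qquad\varphi=f(\cdot,Y,W)-f(\cdot,Y',W').$$
By (2) and (3),
$$y_-\,dK^+=(L_--Y'_-)\,dK^+\le0,\qquad y_-\,dK^-=(U_--Y'_-)\,dK^-\ge0.$$
The opposite inequalities hold for $K'^\pm$, so $y_-\,dk\le0$. Itô's formula and (F4) give
$$d(y^2)=-2y\delta\,dt-2y_-\,dk+d[k]+d[M^w]+2y_-\,dM^w.$$
Since $2y\delta\le2Cy^2+\delta^2/(2C)$, we also have
$$\beta y^2+|w|^2-2y\delta\ \ge\ y^2+|w|^2-\frac{\delta^2}{2C}\ \ge\ \frac{2\varphi^2-\delta^2}{2C}.$$
By (F3), it follows that
$$\Xi_t=e^{\beta t}y_t^2-\frac1{2C}\int_0^te^{\beta s}(2\varphi_s^2-\delta_s^2)\,ds$$
is a local submartingale on $[0,\tau]$.

(a) Here $\delta=\varphi$, so $e^{\beta t}y_t^2$ is itself a local submartingale on $[0,\tau]$. It is dominated by $e^{\beta T}D^2\in L^1$, so it is a true submartingale. Optional sampling gives the claim.

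(b) Here $\Xi$ is bounded above by an integrable random variable. Localization and Fatou's lemma give $\mathbb E\,\Xi_\tau\ge\mathbb E\,\Xi_0\ge0$. Since $y_\tau=0$, this is the claim. ∎

*Uniqueness in Theorem 1.* For two solutions with terminal value $\xi$, part (a) gives $Y=Y'$. Then $M^w=\int_0^\cdot\delta_s\,ds+k$ is predictable and of finite variation, so it vanishes. Hence $W=W'$ a.e., then $\delta=0$ a.e., and then $k=0$. Finally, $dK^+$ and $dK^-$ are carried by $\{Y_-=L_-\}$ and $\{Y_-=U_-\}$, which are disjoint by (H). So $K^+-K^-$ determines both $K^+$ and $K^-$.

### 4.2. A step process between the barriers

A *chain* is a sequence of stopping times $0=\gamma_0\le\gamma_1\le\cdots$ such that, almost surely, $\gamma_n=T$ for all large $n$.

**Lemma 3.** *Under (H), there are a chain $(\gamma_n)$ and an adapted càdlàg process $X$ such that $L\le X\le U$ and $X_{\cdot\wedge\gamma_n}\in\mathcal D$ for every $n$.*

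*Proof.* Let $c=(L+U)/2$, $\gamma_0=0$ and
$$\gamma_{n+1}=\inf\{t\ge\gamma_n:\ c_{\gamma_n}\notin(L_t,U_t)\}\wedge T.$$
Suppose that, on a path satisfying (H), $\gamma_n<T$ for all $n$. Right-continuity gives
$$c_{\gamma_n}\notin(L_{\gamma_{n+1}},U_{\gamma_{n+1}}).$$
As $L<U$, this forces $\gamma_{n+1}>\gamma_n$. So $\gamma_n$ increases strictly to some $\gamma\le T$, and in the limit $c_{\gamma-}\notin(L_{\gamma-},U_{\gamma-})$. This contradicts $L_{\gamma-}<U_{\gamma-}$. Hence $(\gamma_n)$ is a chain.

Set $X=c_{\gamma_n}$ on $[\gamma_n,\gamma_{n+1})$ and $X_T=c_T$. Then $L\le X\le U$, so $X\in\mathcal S^2$. The step process $X_{\cdot\wedge\gamma_n}$ has at most $n$ jumps, so its total variation is in $L^2$. ∎

### 4.3. Reflection by minimization

**Lemma 4.** *Let $l,u$ be adapted càdlàg processes, and suppose that $l\le x\le u$ for some $x\in\mathcal D$. Then there is a process $R=R_0+N-A+A'$ in $\mathcal S^2$, with $N$ and $A,A'$ as in (F2), such that*
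$$l\le R\le u,\qquad\int_0^T(R_--l_-)\,dA=\int_0^T(u_--R_-)\,dA'=0.$$

*Proof.* Let $\mathcal C$ be the set of pairs $(a,b)$ of nonnegative supermartingales in $\mathcal S^2$ such that
$$b+l\le a\le b+u.$$
It is nonempty by hypothesis, and it is stable under componentwise minima. We minimize
$$\mathbb E\int_0^T(a_t+b_t)\,dt\qquad\text{over }(a,b)\in\mathcal C.$$

*A minimizer exists.* By taking successive minima, choose a minimizing sequence $(a^n,b^n)$ that decreases. Its pointwise limit is a pair of nonnegative supermartingales satisfying the constraints. Let $(a,b)$ be its regularization (F1). Since $l,u,a^n,b^n$ are right-continuous, $(a,b)$ still satisfies the constraints, and $a\le a^n$, $b\le b^n$ for all $n$. So $(a,b)$ belongs to $\mathcal C$ and is a minimizer.

Put $R=a-b$, and let $A,A'$ be the nondecreasing processes in the Doob–Meyer decompositions of $a,b$. It remains to check the two integrals.

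*Optimality.* Fix rationals $r\in[0,T)$ and $\varepsilon\in(0,1)$, and put
$$\sigma=\sigma_{r,\varepsilon}=\inf\{t\ge r:\ R_t-l_t\le\varepsilon a_t\}\wedge T.$$
Define a càdlàg process $h$ by $h_t=\mathbb E[a_\sigma\mid\mathcal F_t]$ on $[r,\sigma)$ and $h=a$ elsewhere. For $t\ge r$ we have $h_t=\mathbb E[a_{t\vee\sigma}\mid\mathcal F_t]$. Optional sampling shows that $0\le h\le a$ and that $h$ is a supermartingale on $[r,T]$. Since $h=a$ before $r$, it is a supermartingale on $[0,T]$.

Consider the supermartingale
$$\tilde a=(1-\varepsilon)a+\varepsilon h\le a.$$
On $[r,\sigma)$ we have $\tilde a\ge(1-\varepsilon)a>b+l$, and elsewhere $\tilde a=a$. Thus $(\tilde a,b)\in\mathcal C$. Minimality and right-continuity force $h=a$ on $[0,T)$. In particular,
$$\mathbb E[A_\sigma-A_r]=\mathbb E[a_r-a_\sigma]=\mathbb E[a_r-h_r]=0.$$
So, almost surely, $dA$ vanishes on all of the countably many intervals $(r,\sigma_{r,\varepsilon}]$.

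These intervals cover $\{t>0:R_{t-}>l_{t-}\}$. Indeed, each path of $a$ is bounded, so for such a $t$ there are rationals $r<t$ and $\varepsilon$ with $R-l>\varepsilon a$ on $[r,t)$. Hence the first integral vanishes. Replacing $(a,b,l,u)$ by $(b,a,-u,-l)$ gives the second. ∎

### 4.4. Solving up to $\gamma_n$

Fix $X$ and $(\gamma_n)$ as in Lemma 3.

**Lemma 5.** *Let $\tau=\gamma_n$, and let $\eta$ be $\mathcal F_\tau$-measurable with $L_\tau\le\eta\le U_\tau$. Then there is a solution on $[0,\tau]$ with $Y_\tau=\eta$.*

*Proof.* Let $g$ be progressive with $\|g\|_\beta<\infty$, and put $G_t=\int_0^{t\wedge\tau}g_s\,ds$. Define
$$(l,x,u)=(L+G,\,X+G,\,U+G)\ \text{ on }[0,\tau),\qquad l=x=u=\eta+G_\tau\ \text{ on }[\tau,T].$$
Then $l\le x\le u$, and
$$x=X_{\cdot\wedge\tau}+G+(\eta-X_\tau)\mathbf 1_{[\tau,T]}\in\mathcal D.$$
Apply Lemma 4 and write $N=M^W$ by (F3). With $Y=R-G$, the quadruple $(Y,W,A,A')$ is a $g$-system on $[0,\tau]$. It satisfies $Y_\tau=\eta$ and $\mathbb E\int_0^T|W_s|^2ds<\infty$.

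Hence $\Phi(g)=f(\cdot,Y,W)$ satisfies $\|\Phi(g)\|_\beta<\infty$. By Lemma 2(b), $\Phi$ is well defined and is a contraction on the Hilbert space of progressive processes on $[0,\tau]$ with finite norm $\|\cdot\|_\beta$. Its fixed point gives the solution. ∎

### 4.5. Reaching $T$

Let $I_n$ be the set of $\mathcal F_{\gamma_n}$-measurable random variables $\eta$ such that
$$L_{\gamma_n}\le\eta\le U_{\gamma_n},\qquad\eta=\xi\ \text{ on }\{\gamma_n=T\}.$$
This is a nonempty closed subset of $L^2$. Its diameter is at most
$$d_n=\|D\,\mathbf 1_{\{\gamma_n<T\}}\|_{L^2},$$
and $d_n\to0$ by dominated convergence.

By Lemma 5, choose for each $n$ a solution on $[0,\gamma_n]$ with any terminal value in $I_n$. Call its first component $Y^n$. Then $Y^n_{\gamma_k}\in I_k$ for all $k\le n$. For $k\le n\le m$, Lemma 2(a) on $[0,\gamma_n]$ gives
$$\|Y^m_{\gamma_k}-Y^n_{\gamma_k}\|_{L^2}\le\kappa\,\|Y^m_{\gamma_n}-Y^n_{\gamma_n}\|_{L^2}\le\kappa\,d_n.$$
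So for each $k$, the sequence $(Y^n_{\gamma_k})_n$ converges in $L^2$ to some $\eta_k\in I_k$.

For $k\ge1$, let $(\hat Y^k,\hat W^k,\hat K^{k,\pm})$ be a solution on $[0,\gamma_k]$ with terminal value $\eta_k$. By Lemma 2(a) again,
$$\|\hat Y^k_{\gamma_{k-1}}-Y^n_{\gamma_{k-1}}\|_{L^2}\le\kappa\,\|\eta_k-Y^n_{\gamma_k}\|_{L^2}\longrightarrow0\qquad(n\to\infty).$$
Therefore $\hat Y^k_{\gamma_{k-1}}=\eta_{k-1}$, so consecutive solutions match at $\gamma_{k-1}$.

Set $Y_0=\eta_0$, $K^\pm_0=0$, and
$$Y=\hat Y^k,\qquad W=\hat W^k,\qquad dK^\pm=d\hat K^{k,\pm}\qquad\text{on }(\gamma_{k-1},\gamma_k].$$
These intervals are predictable, and on almost every path finitely many of them cover $(0,T]$. Hence $W$ is an integrand and $K^\pm$ are finite and predictable. Since the endpoints match, $Y$ is adapted and càdlàg, and (1)–(3) hold on $[0,T]$. By (2), $Y\in\mathcal S^2$. Finally, $Y_T=\xi$ because $\eta_k=\xi$ on $\{\gamma_k=T\}$. This proves Theorem 1. ∎

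## 5. The form of the Skorokhod condition in [HW]

Let $K^{c,\pm}$ be the continuous parts of $K^\pm$. In place of (3), [HW] requires
$$\int_0^T(Y-L)\,dK^{c,+}=\int_0^T(U-Y)\,dK^{c,-}=0,\tag{4}$$
$$\Delta K^+_t=(L_{t-}-Y_t)^+,\qquad\Delta K^-_t=(Y_t-U_{t-})^+.\tag{5}$$
Their formulas also carry the indicators of $\{\Delta L_t<0\}$ and $\{\Delta U_t>0\}$, which are redundant by (2).

Formula (5) must be read away from the Poisson times $J$. For example, take $L=2\Pi$ and $U=2\Pi+1$, where $\Pi_t=\mu((0,t]\times F)$ and $0<\lambda(F)<\infty$. At a jump of $\Pi$, every $Y\ge L$ satisfies $Y_t\ge U_{t-}+1$, whereas the predictable process $K^-$ cannot jump. This reading agrees with [HW], where (5) is verified at predictable times (proof of Theorem 3.1) and its one-barrier version is identified with (3) (Remark 2.1(ii)).

**Proposition 6.** *Assume (H), (1) and (2). Then (3) implies (4), and it implies (5) for all $t\notin J$, hence at every predictable time. Conversely, (4) together with (5) at the jump times of $K^\pm$ implies (3).*

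*Proof.* A càdlàg path has countably many jumps, so (4) is equivalent to (3) for the continuous parts. By (F4), $K^\pm$ do not jump on $J$, and for $t\notin J$,
$$Y_{t-}=Y_t+\Delta K^+_t-\Delta K^-_t.\tag{6}$$

Assume (3), and let $t\notin J$. If $\Delta K^+_t>0$, then $Y_{t-}=L_{t-}<U_{t-}$. So $\Delta K^-_t=0$, and (6) gives $\Delta K^+_t=L_{t-}-Y_t$. If $\Delta K^+_t=0$, then (6) gives $Y_t\ge Y_{t-}\ge L_{t-}$. In both cases the first formula of (5) holds.

Conversely, suppose that $\Delta K^+_t>0$ and that (5) holds at $t$. Then $Y_t<L_{t-}<U_{t-}$, so $\Delta K^-_t=0$, and (6) gives $Y_{t-}=L_{t-}$.

The arguments for $K^-$ are symmetric. ∎

Thus Theorem 1 gives both existence and uniqueness in the formulation of [HW].

## 6. What the same proof gives without separation

Condition (H) entered Section 4 only through Lemma 3 and the recovery of $K^\pm$ from their difference. The proof therefore also gives the following criterion. For the Brownian case, compare [KR].

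**Corollary 7.** *Drop (H), and replace the integrability assumption on $f(\cdot,0,0)$ by $\int_0^Tf(t,0,0)^2dt<\infty$ a.s. Then (1)–(3) has a solution with $Y_T=\xi$ if and only if some semimartingale lies between $L$ and $U$. The processes $Y$, $W$ and $K^+-K^-$ are unique.*

*Proof.* The condition is necessary because $Y$ is such a semimartingale. Uniqueness was shown in §4.1.

Conversely, let $X$ be a semimartingale between the barriers. It belongs to $\mathcal S^2$, so it is special. Its predictable finite variation part has locally bounded variation, and so its martingale part is locally square integrable. A square-integrable martingale $N$ belongs to $\mathcal D$, since
$$N_t=\mathbb E[N_T^+\mid\mathcal F_t]-\mathbb E[N_T^-\mid\mathcal F_t].$$
Hence $X_{\cdot\wedge\gamma_n}\in\mathcal D$ along some chain $(\gamma_n)$. Replace $\gamma_n$ by
$$\gamma_n\wedge\inf\Big\{t:\int_0^tf(s,0,0)^2ds\ge n\Big\}.$$
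This is still a chain, and $\mathcal D$ is stable under stopping. Sections 4.4 and 4.5 now apply unchanged. ∎
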